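\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Hb}{\mathbb H}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}

\title{Finitely generated Kleinian groups with trivial Floyd boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every sufficiently large dimension there is a closed hyperbolic manifold whose fundamental group contains a finitely generated, non-elementary subgroup whose Floyd boundary is a single point, for every generating set and every scaling function. So the theorem of Floyd and Mj, that the Floyd boundary of a finitely generated Kleinian group in dimension three maps onto its limit set, has no analogue in high dimensions. It also follows that the converse of Karlsson's theorem on convergence actions fails among subgroups of hyperbolic groups. The proof combines a bound on the distortion of normal subgroups with non-trivial Floyd boundary with a Rips construction inside arithmetic hyperbolic lattices.
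\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Floyd \cite{floyd} compactified an arbitrary finitely generated group by shrinking each edge of its Cayley graph according to its distance from the identity. He proved that if $\Gamma\subset\Isom(\Hb^3)$ is geometrically finite, then the resulting boundary, now called the Floyd boundary, maps continuously and equivariantly onto the limit set of $\Gamma$. Tukia \cite{tukia} extended this to geometrically finite subgroups of $\Isom(\Hb^n)$, and Gerasimov \cite{gerasimov} extended it to relatively hyperbolic groups. McMullen \cite{mcmullen} conjectured that in dimension three it is enough to assume that $\Gamma$ is finitely generated, and this was proved by Mj \cite{mj-surface,mj-kleinian}. In the opposite direction, Karlsson \cite{karlsson} showed that a group with infinite Floyd boundary acts on it as a non-elementary convergence group. Such groups share many features with hyperbolic groups, see for example Yang \cite{yang} and Gekhtman--Gerasimov--Potyagailo--Yang \cite{GGPY}.

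These results leave open whether the statement conjectured by McMullen holds for finitely generated Kleinian groups in every dimension. They also leave open the more basic question of whether a finitely generated, non-elementary Kleinian group, or subgroup of a hyperbolic group, must have more than one point in its Floyd boundary. Our main result answers these questions in the negative. We call $f:\Zb_{\ge0}\to(0,\infty)$ a \emph{Floyd function} if it is non-increasing and summable, and we denote the associated Floyd boundary of $\Gamma$ by $\partial_f\Gamma$.

\begin{theorem}[see Theorem \ref{thm:main in body}]\label{thm:main}
For every sufficiently large $n$, there exist a closed hyperbolic $n$-manifold $M$ and a finitely generated, non-elementary subgroup $\Gamma\subset\pi_1(M)\subset\Isom(\Hb^n)$ so that $\partial_f\Gamma$ is a single point for every finite generating set of $\Gamma$ and every Floyd function $f$.
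\end{theorem}

A non-elementary Kleinian group acts on its limit set as a convergence group with no global fixed point, so we obtain the following.

\begin{corollary}\label{cor:no map}
For every sufficiently large $n$, there is a finitely generated, purely loxodromic, discrete subgroup $\Gamma\subset\Isom(\Hb^n)$ so that no Floyd boundary of $\Gamma$ admits an equivariant map to the limit set of $\Gamma$. Moreover, $\Gamma$ is a subgroup of a hyperbolic group, and is a non-elementary convergence group all of whose Floyd boundaries are trivial.
\end{corollary}

The closest earlier result that we know of is due to Baker--Riley \cite{baker-riley}. They found a free subgroup of rank three in a hyperbolic group whose inclusion has no Cannon--Thurston map. (See Gerasimov--Potyagailo \cite{GP} for the consequences for convergence actions.) In their example the Floyd boundary is a Cantor set which fails to cover one particular convergence action, while in ours it covers no non-elementary convergence action at all. Olshanskii--Osin--Sapir \cite{OOS} showed that the Floyd boundary is trivial if some asymptotic cone has no cut point. Levcovitz \cite{levcovitz} showed that it is trivial for thick groups, and asked whether a thick group can have a non-trivial convergence action. We do not address his question, since our groups have trivial boundary for a different reason.

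\medskip

That reason concerns conjugation. If $|\cdot|$ is a word length and $g$ is fixed, then the triangle inequality gives $|u^{-1}gu|\le 2|u|+|g|$. We show that a non-trivial Floyd boundary forces this bound to be nearly attained for every $u$, by some $g$ from a fixed finite set.

\begin{theorem}[see Theorem \ref{thm:conjugation in body}]\label{thm:conjugation}
Suppose that $\Gamma$ is finitely generated and not virtually cyclic, and that $\partial_f\Gamma$ has more than one point for some Floyd function $f$. Then there exists $R\ge1$ so that
\[
\max_{|g|\le R}|u^{-1}gu|\ge 2|u|-R
\]
for all $u\in\Gamma$.
\end{theorem}

If $\Gamma$ is normal in a finitely generated group $G$, then the left hand side is at most exponential in the length of $u$ in $G$. So Theorem \ref{thm:conjugation} bounds the distortion of $\Gamma$ in $G$, see Corollary \ref{cor:distortion}. When $G$ is hyperbolic, this in turn restricts the quotient.

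\begin{corollary}[see Corollary \ref{cor:quotient in body}]\label{cor:quotient}
Suppose that $G$ is a hyperbolic group and $\Gamma$ is a finitely generated normal subgroup of $G$. If the Dehn function of $G/\Gamma$ is not bounded by an exponential function, then every Floyd boundary of $\Gamma$ is a single point.
\end{corollary}

One may compare this with Mosher's theorem \cite{mosher} that $G/\Gamma$ is hyperbolic whenever $\Gamma$ is itself a non-elementary hyperbolic group.

Rips \cite{rips} showed that every finitely presented group is the quotient of a hyperbolic group by a finitely generated normal subgroup. Together with Corollary \ref{cor:quotient}, this already gives examples inside hyperbolic groups. In order to obtain Kleinian groups, we carry out the Rips construction with $2$-complexes built from octagons whose vertex links have girth at least four (see Proposition \ref{prop:rips}). We call these \emph{octagonal complexes}. Negatively curved versions of the Rips construction go back to Wise \cite{wise}. We then prove the following embedding result.

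\begin{proposition}[see Proposition \ref{prop:embedding in body}]\label{prop:embedding}
If $Y$ is a finite octagonal complex, then for every sufficiently large $n$ some finite index subgroup of $\pi_1(Y)$ embeds in the fundamental group of a closed hyperbolic $n$-manifold.
\end{proposition}

Kapovich \cite{kapovich} earlier constructed convex cocompact actions on real hyperbolic spaces for acute, even-sided, negatively curved polygons of finite groups. Our proof instead follows the strategy of Haglund \cite{haglund-commensurability} and Haglund--Wise \cite{haglund-wise}, in which one separates walls in a finite cover and uses them as the generators of a Coxeter group. The required separability comes from Agol's theorem \cite{agol}. We arrange that all the exponents of the Coxeter group equal four, so that its Tits form is Lorentzian. (Coxeter groups with constant exponent were previously used by Jankiewicz--Wise \cite{jankiewicz-wise} as a source of incoherent groups.)

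Our argument gives no explicit bound on $n$, and the groups it produces are not finitely presented. We do not know whether there are examples in $\Isom(\Hb^4)$, or whether there are finitely presented examples.


\section{Background}

\subsection{The Floyd boundary}
Let $\Gamma$ be a group with a fixed finite generating set. We write $|g|$, or $|g|_\Gamma$, for the word length of $g\in\Gamma$, and we set
\[
d(g,h)=|g^{-1}h|\quad\text{and}\quad B(r)=\{g\in\Gamma\ :\ |g|\le r\}.
\]
A \emph{geodesic} in $\Gamma$ always means a shortest edge path in the Cayley graph.

Given a Floyd function $f$, assign the length $f(\min\{|g|,|h|\})$ to each edge with endpoints $g$ and $h$, and let $d_f$ be the resulting path metric on $\Gamma$. The \emph{Floyd boundary} $\partial_f\Gamma$ is the complement of $\Gamma$ in the completion of $(\Gamma,d_f)$. Every point of $\Gamma$ is isolated and lies within $d_f$-distance $\sum_{j\ge r}f(j)$ of $B(r)$. So the completion is compact, and $\partial_f\Gamma$ is the set of limits of sequences $\{g_n\}$ with $|g_n|\to\infty$. In particular, $\partial_f\Gamma$ is non-empty if $\Gamma$ is infinite.

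\begin{remark*}
One usually assumes in addition that $f(j+1)/f(j)$ is bounded away from zero, which guarantees that $\Gamma$ acts on $\partial_f\Gamma$. This is understood whenever we speak of equivariant maps, but it is not used in the proof of Theorem \ref{thm:main}.
\end{remark*}

The only property of $d_f$ that we need is the following observation of Karlsson. We include the short proof.

\begin{lemma}[Karlsson \cite{karlsson}]\label{lem:karlsson}
For any $\epsilon>0$ there exists $R\in\mathbb N$ so that if $d_f(g,h)>\epsilon$, then every geodesic from $g$ to $h$ meets $B(R)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is a geodesic which misses $B(R)$, and let $z$ be a vertex of $\sigma$ with $|z|$ minimal. If $y$ is a vertex of $\sigma$ with $d(y,z)\ge j$, then $|y|\ge|z|$ and $|y|\ge j-|z|$, so $|y|\ge\max\{R,\lceil j/2\rceil\}$. Therefore, the $d_f$-distance between the endpoints of $\sigma$ is at most
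\[
2\sum_{j=0}^\infty f\big(\max\{R,\lceil j/2\rceil\}\big).
\]
This tends to $0$ as $R\to\infty$, by dominated convergence.
\end{proof}

\subsection{Distortion and Dehn functions}\label{sec:dehn}
A finitely generated subgroup $\Gamma$ of a finitely generated group $G$ is \emph{at most exponentially distorted} if there exists $C>1$ so that
\[
|u|_\Gamma\le C^{|u|_G}
\]
for all $u\in\Gamma$. This does not depend on the generating sets. Virtually cyclic subgroups of hyperbolic groups are quasi-isometrically embedded, so they have this property.

Given a finite presentation of a group $Q$, the \emph{area} of a word $w$ which represents the identity is the least number of conjugates of relators and their inverses whose product is freely equal to $w$. The Dehn function of $Q$ is \emph{at most exponential} if there exists $C>1$ so that every such word of length $\ell$ has area at most $C^\ell$. This does not depend on the presentation, and it holds for $Q$ if and only if it holds for a given finite index subgroup of $Q$ (see \cite{bridson}). It fails for any finitely presented group with unsolvable word problem. Gersten \cite{gersten} showed that it also fails for Baumslag's group
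\[
\big\langle a,t\ :\ (t^{-1}at)^{-1}a(t^{-1}at)=a^2\big\rangle .
\]

The following relationship between the two notions is well known, see for example Farb \cite{farb}.

\begin{lemma}\label{lem:dehn}
Suppose that $G$ is a hyperbolic group and $\Gamma$ is a finitely generated normal subgroup of $G$. Then $G/\Gamma$ is finitely presented. If $\Gamma$ is at most exponentially distorted, then the Dehn function of $G/\Gamma$ is at most exponential.
\end{lemma}

\begin{proof}
Choose a finite generating set $A$ for $\Gamma$ and a finite presentation $\langle X:\mathcal R\rangle$ for $G$ with $A\subset X$. Then $\langle X:\mathcal R\cup A\rangle$ is a presentation for $G/\Gamma$. Suppose that $\Gamma$ is at most exponentially distorted, with constant $C$. If $w$ is a word of length $\ell$ which is trivial in $G/\Gamma$, then $w$ is equal in $G$ to a word $v$ in $A^{\pm1}$ of length at most $C^\ell$. Since $G$ is hyperbolic, $wv^{-1}$ has area at most $K(\ell+C^\ell)$, where $K$ depends only on the presentation. Since $v$ has area at most $C^\ell$, the area of $w$ is at most $K\ell+(K+1)C^\ell$.
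\end{proof}

\subsection{Square complexes}
The \emph{girth} of a graph is the length of its shortest cycle, where loops and double edges count as cycles of length one and two. A square complex is \emph{non-positively curved} if every vertex link has girth at least four, and it is $\mathrm{CAT}(0)$ if it is also simply connected. A combinatorial map between non-positively curved square complexes is a \emph{local isometry} if it embeds each vertex link as a full subgraph of the corresponding link in the target. We call a subcomplex \emph{convex} if it contains every shortest edge path between two of its vertices.

We will use the following standard fact (see \cite[Prop.\ II.4.14]{bridson-haefliger} and \cite[Sec.\ 2]{haglund-graph}).

\begin{lemma}\label{lem:local isometry}
A local isometry from a connected, non-positively curved square complex to a $\mathrm{CAT}(0)$ square complex is an embedding, and its image is convex.
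\end{lemma}

A subgroup is \emph{separable} if it is an intersection of finite index subgroups. We will also use the following theorem of Agol, which relies on work of Haglund--Wise \cite{haglund-wise}.

\begin{theorem}[{Agol \cite[Cor.\ 1.2]{agol}}]\label{thm:agol}
If a hyperbolic group $G$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex, then every quasiconvex subgroup of $G$ is separable.
\end{theorem}

\subsection{Coxeter groups}
For a finite set $S$, let
\[
W_S=\big\langle S\ :\ s^2\ \text{ for all }s\in S,\quad (st)^4\ \text{ for all distinct }s,t\in S\big\rangle.
\]
Tits' solution of the word problem for Coxeter groups takes the following form in this case (see \cite[Thm.\ 3.4.2]{davis}).

\begin{theorem}[Tits \cite{tits}]\label{thm:tits}
A word in $S$ which represents the identity in $W_S$ can be transformed into the empty word by a finite sequence of moves of the following two types:
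\begin{enumerate}
\item delete a subword $ss$,
\item replace a subword $stst$ by $tsts$, where $s\ne t$.
\end{enumerate}
\end{theorem}

We next check that $W_S$ lies in a cocompact arithmetic lattice.

\begin{lemma}\label{lem:lattice}
If $\#S=n+1\ge3$, then a finite index subgroup of $W_S$ embeds in the fundamental group of a closed hyperbolic $n$-manifold.
\end{lemma}

\begin{proof}
Let $\beta$ be the symmetric bilinear form on $\Rb^S$ with $\beta(e_s,e_s)=2$ and $\beta(e_s,e_t)=-2\cos(\pi/4)=-\sqrt2$ for $s\ne t$. The geometric representation of $W_S$, in which $s$ acts by
\[
v\mapsto v-\beta(e_s,v)e_s,
\]
is faithful by a theorem of Tits (see \cite[Sec.\ 6.12]{davis}). Its image lies in the group $\Lambda$ of automorphisms of $\beta$ with entries in $\Zb[\sqrt2]$.

If $J$ denotes the matrix all of whose entries are $1$, then the matrix of $\beta$ is
\[
(2+\sqrt2)I-\sqrt2J.
\]
Its eigenvalues are $2+\sqrt2$, with multiplicity $n$, and $2-n\sqrt2<0$. So $\beta$ has signature $(n,1)$. The Galois conjugate matrix $(2-\sqrt2)I+\sqrt2J$ is positive definite, so $\beta$ is anisotropic over $\Qb(\sqrt2)$. By Borel--Harish-Chandra \cite{borel-hc}, $\Lambda$ is a cocompact lattice in $\mathsf O(\beta)\cong\mathsf O(n,1)$. By Selberg's lemma, $\Lambda$ has a torsion-free finite index subgroup $\Lambda_0$ which is contained in the identity component. Then $\Lambda_0\backslash\Hb^n$ is a closed hyperbolic manifold and $W_S\cap\Lambda_0$ has finite index in $W_S$.
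\end{proof}


\section{Conjugation and the Floyd boundary}

In this section, we prove Theorem \ref{thm:conjugation} and deduce Corollary \ref{cor:quotient}.

It is known that one can prove that a Floyd boundary is trivial by finding a global fixed point, see Karlsson \cite{karlsson} and, for an example, Das--Mj \cite[Thm.\ 8.1]{das-mj}. We begin with a version of this principle which does not require the group to act on the boundary.

\begin{lemma}\label{lem:fixed point}
Suppose that $\Gamma$ is finitely generated and not virtually cyclic. If there exist $\xi\in\partial_f\Gamma$ and a sequence $\{u_n\}$ in $\Gamma$ so that $gu_n\to\xi$ for all $g\in\Gamma$, then $\partial_f\Gamma=\{\xi\}$.
\end{lemma}

\begin{proof}
If not, there exist $\eta\in\partial_f\Gamma-\{\xi\}$ and a sequence $\{h_i\}$ in $\Gamma$ which converges to $\eta$. Let $\epsilon=\frac12d_f(\xi,\eta)$ and let $R$ be the constant given by Lemma \ref{lem:karlsson}. We will show that $\Gamma$ has at most linear growth.

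Fix $r\in\mathbb N$. If $b\in B(r)$, then $d(h_i,h_ib)\le r$. Since $|h_i|\to\infty$, it follows that $h_ib\to\eta$. So we may choose $h=h_i$ so that $d_f(hb,\xi)>\epsilon$ for all $b\in B(r)$. Since $hbu_n\to\xi$ for each of the finitely many $b\in B(r)$, we may then choose $u=u_n$ so that
\[
d_f(hb,hbu)>\epsilon
\]
for all $b\in B(r)$.

Let $\sigma$ be a geodesic from the identity to $u$. If $b\in B(r)$, then $hb\sigma$ is a geodesic from $hb$ to $hbu$, so it meets $B(R)$. Choose a vertex $z_b$ of $\sigma$ so that $hbz_b\in B(R)$. Then
\[
|h|-r-R\le|z_b|\le|h|+r+R.
\]
Since $\sigma$ has at most one vertex of each word length, there are at most $2r+2R+1$ possibilities for $z_b$. The pair $(z_b,hbz_b)$ determines $b$, so
\[
\#B(r)\le(2r+2R+1)\,\#B(R).
\]
The constant $R$ does not depend on $r$, so $\Gamma$ has at most linear growth. It is therefore virtually cyclic (see \cite{wilkie-vdd}), which is a contradiction.
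\end{proof}

We can now prove Theorem \ref{thm:conjugation}.

\begin{theorem}\label{thm:conjugation in body}
Suppose that $\Gamma$ is finitely generated and not virtually cyclic, and that $\partial_f\Gamma$ has more than one point for some Floyd function $f$. Then there exists $R\ge1$ so that
\[
\max_{|g|\le R}|u^{-1}gu|\ge 2|u|-R
\]
for all $u\in\Gamma$.
\end{theorem}

\begin{proof}
If not, then for every $n\ge1$ there exists $u_n\in\Gamma$ so that
\begin{equation}\label{eqn:short conjugates}
d(u_n,gu_n)=|u_n^{-1}gu_n|<2|u_n|-n
\end{equation}
for all $g\in B(n)$. Taking $g$ to be the identity, we see that $|u_n|\to\infty$.

Fix $g\in\Gamma$. If $n\ge|g|$ and $z$ is a vertex of a geodesic from $u_n$ to $gu_n$, then \eqref{eqn:short conjugates} implies that
\[
2|z|\ge|u_n|+|gu_n|-d(u_n,gu_n)>n-|g|.
\]
So these geodesics eventually miss any given ball, and Lemma \ref{lem:karlsson} implies that $d_f(u_n,gu_n)\to0$.

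Pass to a subsequence so that $u_n\to\xi\in\partial_f\Gamma$. Then $gu_n\to\xi$ for all $g\in\Gamma$, so Lemma \ref{lem:fixed point} implies that $\partial_f\Gamma=\{\xi\}$. This contradicts our assumption.
\end{proof}

As a consequence, such a group cannot be very distorted in any group which normalizes it.

\begin{corollary}\label{cor:distortion}
Suppose that $G$ is finitely generated and that $\Gamma$ is a finitely generated normal subgroup of $G$ which is not virtually cyclic. If some Floyd boundary of $\Gamma$ has more than one point, then $\Gamma$ is at most exponentially distorted in $G$.
\end{corollary}

\begin{proof}
Let $A$ be a finite generating set for $\Gamma$ for which some $\partial_f\Gamma$ has more than one point, and let $X$ be a finite symmetric generating set for $G$. Since $\Gamma$ is normal, we may choose $L\ge2$ so that $|x^{-1}ax|_\Gamma\le L$ for all $x\in X$ and $a\in A$. By induction on $|u|_G$,
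\[
|u^{-1}gu|_\Gamma\le L^{|u|_G}|g|_\Gamma
\]
for all $u\in G$ and $g\in\Gamma$. If $R$ is the constant given by Theorem \ref{thm:conjugation in body}, then
\[
2|u|_\Gamma\le R+RL^{|u|_G}
\]
for all $u\in\Gamma$. It follows that $|u|_\Gamma\le(RL)^{|u|_G}$.
\end{proof}

\begin{remark*}
The exponential bound cannot be improved. The fiber subgroup of a closed hyperbolic $3$-manifold which fibers over the circle is exponentially distorted, and its Floyd boundary is a circle for a suitable Floyd function.
\end{remark*}

\begin{corollary}\label{cor:quotient in body}
Suppose that $G$ is a hyperbolic group and $\Gamma$ is a finitely generated normal subgroup of $G$. If the Dehn function of $G/\Gamma$ is not at most exponential, then $\Gamma$ is not virtually cyclic, and $\partial_f\Gamma$ is a single point for every finite generating set of $\Gamma$ and every Floyd function $f$.
\end{corollary}

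\begin{proof}
Lemma \ref{lem:dehn} implies that $\Gamma$ is not at most exponentially distorted. In particular, $\Gamma$ is not virtually cyclic. So $\Gamma$ is infinite and $\partial_f\Gamma$ is non-empty. Corollary \ref{cor:distortion} implies that $\partial_f\Gamma$ has at most one point.
\end{proof}


\section{A Rips construction with octagons}

In this section, we give a version of the Rips construction in which all the relators have length eight.

\begin{definition}
An \emph{octagonal complex} is a connected $2$-complex in which every $2$-cell is attached along an edge path of length eight and every vertex link has girth at least four. We refer to its $2$-cells as \emph{octagons}.
\end{definition}

Suppose that $Y$ is a finite octagonal complex, and give each octagon the metric of a regular right-angled hyperbolic octagon. Then every cycle in a vertex link has length at least $2\pi$, so the universal cover of $Y$ is $\mathrm{CAT}(-1)$ (see \cite[Ch.\ II.5]{bridson-haefliger}). In particular, $Y$ is aspherical and $\pi_1(Y)$ is hyperbolic.

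\begin{proposition}\label{prop:rips}
If $Q$ is a finitely presented group, then there exist a finite octagonal complex $Y$ and a finitely generated normal subgroup $N\subset\pi_1(Y)$ so that $\pi_1(Y)/N\cong Q$.
\end{proposition}

\begin{proof}
After subdividing relators and adding generators, we may assume that
\[
Q=\big\langle X\ :\ x\bar x\ \text{ for all }x\in X,\quad xyz\ \text{ for all }(x,y,z)\in\mathcal T\big\rangle,
\]
where $X$ is a finite set with a fixed point free involution $x\mapsto\bar x$ and $\mathcal T\subset X^3$. Choose a positive integer $p$ so that
\begin{equation}\label{eqn:choice of p}
p^2\ge 6\,\#X+35p\,\#X+5\,\#\mathcal T,
\end{equation}
and let $A=\{1,\dots,7\}\times\Zb/p\Zb$.

Consider the following words of length eight:
\begin{align}
&x\ \bar x\ \square\ \square\ \square\ \square\ \square\ \square&&\text{for each }x\in X,\tag{R1}\\
&x\ a\ \bar x\ \square\ \square\ \square\ \square\ \square&&\text{for each }x\in X\text{ and }a\in A,\tag{R2}\\
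&x\ \square\ y\ \square\ z\ \square\ \square\ \square&&\text{for each }(x,y,z)\in\mathcal T.\tag{R3}
\end{align}
Fill each box in each of these words with a new letter, using no letter twice, and let $C$ be the set of new letters. The cardinality of $C$ is the right hand side of \eqref{eqn:choice of p}, so we may choose an injective map $c\mapsto(\alpha_c,\beta_c)$ from $C$ to $(\Zb/p\Zb)^2$. Let $w_c$ be the word of length seven in $A$ whose $i^{\rm th}$ letter is $(i,\alpha_c+i\beta_c)$. Our last family of words is
\begin{equation}
c\,w_c\qquad\text{for each }c\in C.\tag{R4}
\end{equation}
Let $Y$ be the $2$-complex of the presentation with generators $X\sqcup A\sqcup C$ and relators (R1)--(R4).

We first check that $Y$ is an octagonal complex. The link of its only vertex has two vertices for each generator, one for the start of the corresponding edge and one for its end. All the relators are positive words, so each corner of a $2$-cell joins the end of one generator to the start of the next. Hence the link is bipartite, and it only remains to rule out double edges. Equivalently, we must check that no word of length two occurs in two different places in the relators, read cyclically. There are four cases.
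\begin{itemize}
\item A word with both letters in $A$ occurs only inside some $w_c$. It has the form $(i,\alpha_c+i\beta_c)(i+1,\alpha_c+(i+1)\beta_c)$, which determines $i$, $\beta_c$ and $\alpha_c$, and hence determines $c$.
\item A word $ca$ or $ac$, with $a\in A$ and $c\in C$, can occur only in the relator $cw_c$, and only once there.
\item Any other word which contains a letter $c\in C$ occurs only in (R1)--(R3), and $c$ appears exactly once in these relators.
\item The remaining words which occur are $x\bar x$, $xa$ and $a\bar x$, with $x\in X$ and $a\in A$. The first occurs once, in the relator (R1) for $x$. The other two occur once each, in the relator (R2) for $x$ and $a$.
\end{itemize}
So the link has girth at least four.

Now let $N\subset\pi_1(Y)$ be the subgroup generated by $A$. By (R4), $N$ contains $C$. Then, by (R1) and (R2), $N$ contains $x\bar x$ and $xa\bar x$ for all $x\in X$ and $a\in A$. So $N$ contains
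\[
xax^{-1}=(xa\bar x)(x\bar x)^{-1}\quad\text{and}\quad x^{-1}ax=(\bar xx)^{-1}(\bar xax),
\]
which shows that $N$ is normal. Deleting the letters of $A\cup C$ from (R1)--(R4) recovers our presentation of $Q$, so $\pi_1(Y)/N\cong Q$.
\end{proof}


\section{Embedding in hyperbolic lattices}

In this section, we prove Proposition \ref{prop:embedding}. Fix a finite octagonal complex $Y$, let $\widetilde Y$ be its universal cover, and let $G=\pi_1(Y)$.

\medskip\noindent
{\bf Outline of proof:}
We will label the edges of $\widetilde Y$ by a finite set $S$, invariantly under a finite index subgroup $G_0\subset G$, so that the boundary of each octagon reads $(st)^4$ for some $s\ne t$. Reading labels along paths then defines a homomorphism from $G_0$ to $W_S$. We choose the labelling so that each of the moves in Theorem \ref{thm:tits} can be carried out on edge paths in $\widetilde Y$. This forces the homomorphism to be injective.

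\subsection{Walls}
Subdivide each edge of $\widetilde Y$ at its midpoint, and subdivide each octagon into eight squares by joining its center to the midpoints of its sides. Let $Z$ be the resulting square complex. It has three kinds of vertices: \emph{original vertices}, \emph{midpoints} and \emph{centers}. Each edge of $Z$ joins a midpoint to a vertex which is not a midpoint.

The link of an original vertex is the same as in $\widetilde Y$, and the link of a center is a cycle of length eight. The link of the midpoint of an edge $e$ is the complete bipartite graph $K_{2,k}$, where two vertices point along $e$ and the other $k$ point toward centers. So $Z$ is a $\mathrm{CAT}(0)$ square complex, on which $G$ acts freely and cocompactly.

The sides of an octagon fall into two \emph{alternating classes}, each consisting of four pairwise non-adjacent sides. Form a bipartite graph with one vertex for each edge of $\widetilde Y$ and one vertex for each alternating class in each octagon, by joining each class to its four sides. A \emph{wall} is a component of this graph. Every edge $e$ of $\widetilde Y$ belongs to a unique wall $T(e)$, and $G$ permutes the walls. We map each wall to the $1$-skeleton of $Z$ by sending an edge of $\widetilde Y$ to its midpoint and an alternating class to the center of its octagon. Notice that the image contains no original vertex.

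\begin{lemma}\label{lem:convex}
Every edge of $\widetilde Y$, every octagon of $\widetilde Y$ and every wall embeds in $Z$ as a convex subcomplex.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local isometry}, it suffices to see that in each case the links embed as full subgraphs. For an edge, we get a single vertex at each endpoint, and the two vertices of $K_{2,k}$ which point along the edge at its midpoint. For an octagon, we get the whole link at its center, a path of length two joining those same two vertices at each midpoint, and a single edge at each corner. This last subgraph is embedded and full because the links of $\widetilde Y$ have no loops or double edges. For a wall, we get $k$ pairwise non-adjacent vertices of $K_{2,k}$ at each midpoint, and four pairwise non-adjacent vertices of the cycle of length eight at each center.
\end{proof}

Convexity restricts how a short edge path can meet a wall twice.

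\begin{lemma}\label{lem:walls}\
\begin{enumerate}
\item If $e_1$ and $e_2$ are distinct edges of $\widetilde Y$ with a common endpoint, then $T(e_1)\ne T(e_2)$.
\item If $e_1e_2e_3$ is an edge path in $\widetilde Y$ with $e_1\ne e_2$, $e_2\ne e_3$ and $T(e_1)=T(e_3)$, then it is a subpath of the boundary of an octagon.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_i$ be the midpoint of $e_i$. All distances below are measured in the $1$-skeleton of $Z$.

(1): The distinct midpoints $m_1$ and $m_2$ are not adjacent, so the path of length two which joins them through the common endpoint is a shortest path. It contains an original vertex, so it does not lie in a wall. Since walls are convex, $T(e_1)\ne T(e_2)$.

(2): The edge $e_2$ is a shortest path in $Z$ between its endpoints, so it lies in any convex subcomplex which contains them. In particular $e_1\ne e_3$, since otherwise both endpoints of $e_2$ would lie in $e_1$.

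The path $e_1e_2e_3$ gives a path of length four from $m_1$ to $m_3$ which contains original vertices. Since the wall $T(e_1)=T(e_3)$ is convex, this is not a shortest path. The distance between two midpoints is even, so $m_1$ and $m_3$ are at distance two. A shortest path between them lies in the wall, so its middle vertex is the center of an octagon $P$ which contains $e_1$ and $e_3$. Then $P$ contains both endpoints of $e_2$, so it contains $e_2$. Hence $e_1e_2e_3$ is a path without backtracking in the embedded cycle $\partial P$.
\end{proof}

\subsection{Separating nearby walls}
We say that two walls are \emph{nearby} if some edge path of length at most three in $\widetilde Y$ contains an edge of each.

\begin{lemma}\label{lem:separate}
There exists a finite index normal subgroup $G_0\subset G$ so that distinct nearby walls lie in distinct $G_0$-orbits.
\end{lemma}

\begin{proof}
Let $T$ be a wall and let $H=\Stab_G(T)$. An element of $G$ which takes one edge of $\widetilde Y$ belonging to $T$ to another must lie in $H$. Since $Y$ is finite, it follows that $H$ acts cocompactly on $T$. Since $T$ is convex, $H$ is quasiconvex in the hyperbolic group $G$. So $H$ is separable, by Theorem \ref{thm:agol}.

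Suppose that $T'\ne T$ is another wall. We claim that there is a finite index normal subgroup of $G$ no element of which takes $T$ to $T'$. If $T'$ is not in the $G$-orbit of $T$, we may use $G$ itself. Otherwise $T'=hT$ for some $h\notin H$, and the elements taking $T$ to $T'$ form the coset $hH$. Choose a finite index subgroup $H'$ which contains $H$ but not $h$. Then $H'$ is disjoint from $hH$, so the normal core of $H'$ has the required property.

There are finitely many $G$-orbits of edge paths of length at most three, and hence finitely many $G$-orbits of ordered pairs of distinct nearby walls. Apply the claim to one pair from each orbit, and let $G_0$ be the intersection of the resulting subgroups. Since $G_0$ is normal, the conclusion holds for every pair in each of these orbits.
\end{proof}

\subsection{The embedding}
We are now in a position to prove Proposition \ref{prop:embedding}, in the following more precise form.

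\begin{proposition}\label{prop:embedding in body}
If $Y$ is a finite octagonal complex, then there exists a finite index subgroup $G_0\subset\pi_1(Y)$ which embeds in $W_S$ whenever $\#S$ is sufficiently large. Consequently, for every sufficiently large $n$, some finite index subgroup of $\pi_1(Y)$ embeds in the fundamental group of a closed hyperbolic $n$-manifold.
\end{proposition}

\begin{proof}
Let $G_0$ be the subgroup given by Lemma \ref{lem:separate}. There are finitely many $G_0$-orbits of walls, so if $\#S$ is large enough we may identify them with distinct elements of $S$. Label each edge $e$ of $\widetilde Y$ by the $G_0$-orbit of $T(e)$. This labelling is $G_0$-invariant, and by Lemma \ref{lem:separate} it has the following property.
\begin{itemize}
\item[$(*)$] If two edges in an edge path of length at most three have the same label, then they belong to the same wall.
\end{itemize}

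Each edge path in $\widetilde Y$ now reads a word in $S$. A backtrack reads $ss$ for some $s\in S$. The sides of an octagon in one alternating class have the same label, while adjacent sides have different labels by $(*)$ and Lemma \ref{lem:walls} part (1). So the boundary of an octagon reads $(st)^4$ for some $s\ne t$. Since $\widetilde Y$ is simply connected, the element of $W_S$ represented by the word read along a path depends only on the endpoints of the path.

Fix a vertex $v$ of $\widetilde Y$. For $g\in G_0$, let $\rho(g)\in W_S$ be the element read along any edge path from $v$ to $gv$. Since the labelling is $G_0$-invariant, $\rho:G_0\to W_S$ is a homomorphism.

We claim that if an edge path reads the word $w$, and $w'$ is obtained from $w$ by one of the moves in Theorem \ref{thm:tits}, then some edge path with the same endpoints reads $w'$.

First, suppose that a subpath $e_1e_2$ reads $ss$. Then $e_1=e_2$, by $(*)$ and Lemma \ref{lem:walls} part (1). Since edges are embedded, this subpath is a backtrack and we may delete it.

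Next, suppose that a subpath $e_1e_2e_3e_4$ reads $stst$, where $s\ne t$. Consecutive edges are distinct, since their labels are. By $(*)$ and Lemma \ref{lem:walls} part (2), there are octagons $P$ and $P'$ so that $e_1e_2e_3$ lies in $\partial P$ and $e_2e_3e_4$ lies in $\partial P'$. Both octagons have a corner between $e_2$ and $e_3$. Since vertex links have no double edges, $P=P'$. So $e_1e_2e_3e_4$ is one half of $\partial P$. The other half, traversed from the same initial vertex, has the same endpoints and reads $tsts$. This proves the claim.

Now suppose that $g\in\ker\rho$. By Theorem \ref{thm:tits} and the claim, some edge path from $v$ to $gv$ reads the empty word. So $gv=v$, and $g$ is trivial because $G$ acts freely. Therefore, $\rho$ is injective. The last statement now follows from Lemma \ref{lem:lattice}.
\end{proof}


\section{Kleinian groups with trivial Floyd boundary}

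In this section, we combine the preceding results to prove Theorem \ref{thm:main}.

\begin{theorem}\label{thm:main in body}
For every sufficiently large $n$, there exist a closed hyperbolic $n$-manifold $M$ and a finitely generated, non-elementary subgroup $\Gamma\subset\pi_1(M)\subset\Isom(\Hb^n)$ so that $\partial_f\Gamma$ is a single point for every finite generating set of $\Gamma$ and every Floyd function $f$.
\end{theorem}

\begin{proof}
Let $Q$ be a finitely presented group whose Dehn function is not at most exponential, see Section \ref{sec:dehn}. By Proposition \ref{prop:rips}, there exist a finite octagonal complex $Y$ and a finitely generated normal subgroup $N\subset\pi_1(Y)$ with quotient $Q$. By Proposition \ref{prop:embedding in body}, for every sufficiently large $n$ there exist a closed hyperbolic $n$-manifold $M$ and a finite index subgroup $G\subset\pi_1(Y)$ which embeds in $\pi_1(M)$. Let
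\[
\Gamma=N\cap G,
\]
which we regard as a subgroup of $\pi_1(M)$.

The group $G$ is hyperbolic, since it has finite index in $\pi_1(Y)$. The subgroup $\Gamma$ is normal in $G$, and it is finitely generated since it has finite index in $N$. The quotient $G/\Gamma$ is isomorphic to a finite index subgroup of $Q$, so its Dehn function is not at most exponential. Corollary \ref{cor:quotient in body} then implies that every Floyd boundary of $\Gamma$ is a single point and that $\Gamma$ is not virtually cyclic. Since $M$ is closed, every elementary subgroup of $\pi_1(M)$ is cyclic. So $\Gamma$ is non-elementary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:no map}]
Let $\Gamma\subset\pi_1(M)$ be given by Theorem \ref{thm:main in body}. Since $M$ is closed, $\pi_1(M)$ is a hyperbolic group and all of its non-trivial elements are loxodromic. Since $\Gamma$ is discrete and non-elementary, it acts on its limit set as a non-elementary convergence group, and in particular it fixes no point of the limit set. As $\partial_f\Gamma$ is a single point, the image of an equivariant map from $\partial_f\Gamma$ would be such a fixed point.
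\end{proof}

\begin{remark*}
The group $G$ in the proof of Theorem \ref{thm:main in body} has cohomological dimension at most two, and $\Gamma$ is a normal subgroup of infinite index which is not free. So a theorem of Bieri \cite{bieri} implies that $\Gamma$ is not finitely presented. A finitely presented example would therefore require a different construction.
\end{remark*}


\begin{thebibliography}{99}
\begin{scriptsize}

\bibitem{agol} I. Agol, ``The virtual Haken conjecture,'' with an appendix by I. Agol, D. Groves and J. Manning, {\em Doc. Math.} {\bf 18}(2013), 1045--1087.

\bibitem{baker-riley} O. Baker and T. Riley, ``Cannon--Thurston maps do not always exist,'' {\em Forum Math. Sigma} {\bf 1}(2013), e3.

\bibitem{bieri} R. Bieri, ``Normal subgroups in duality groups and in groups of cohomological dimension 2,'' {\em J. Pure Appl. Algebra} {\bf 7}(1976), 35--51.

\bibitem{borel-hc} A. Borel and Harish-Chandra, ``Arithmetic subgroups of algebraic groups,'' {\em Annals of Math.} {\bf 75}(1962), 485--535.

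\bibitem{bridson} M. Bridson, ``The geometry of the word problem,'' in {\em Invitations to Geometry and Topology}, Oxford University Press, 2002, 29--91.

\bibitem{bridson-haefliger} M. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer-Verlag, 1999.

\bibitem{das-mj} S. Das and M. Mj, ``Controlled Floyd separation and non relatively hyperbolic groups,'' arXiv:1408.0879.

\bibitem{davis} M. Davis, {\em The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{farb} B. Farb, ``The extrinsic geometry of subgroups and the generalized word problem,'' {\em Proc. L.M.S.} {\bf 68}(1994), 577--593.

\bibitem{floyd} W. Floyd, ``Group completions and limit sets of Kleinian groups,'' {\em Invent. Math.} {\bf 57}(1980), 205--218.

\bibitem{GGPY} I. Gekhtman, V. Gerasimov, L. Potyagailo and W. Yang, ``Martin boundary covers Floyd boundary,'' {\em Invent. Math.} {\bf 223}(2021), 759--809.

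\bibitem{gerasimov} V. Gerasimov, ``Floyd maps for relatively hyperbolic groups,'' {\em G.A.F.A.} {\bf 22}(2012), 1361--1399.

\bibitem{GP} V. Gerasimov and L. Potyagailo, ``Similar relatively hyperbolic actions of a group,'' arXiv:1305.6649.

\bibitem{gersten} S. Gersten, ``Dehn functions and $l_1$-norms of finite presentations,'' in {\em Algorithms and Classification in Combinatorial Group Theory}, Springer-Verlag, 1992, 195--224.

\bibitem{haglund-commensurability} F. Haglund, ``Commensurability and separability of quasiconvex subgroups,'' {\em Algebr. Geom. Topol.} {\bf 6}(2006), 949--1024.

\bibitem{haglund-graph} F. Haglund, ``Finite index subgroups of graph products,'' {\em Geom. Ded.} {\bf 135}(2008), 167--209.

\bibitem{haglund-wise} F. Haglund and D. Wise, ``Special cube complexes,'' {\em G.A.F.A.} {\bf 17}(2008), 1551--1620.

\bibitem{jankiewicz-wise} K. Jankiewicz and D. Wise, ``Incoherent Coxeter groups,'' {\em Proc. A.M.S.} {\bf 144}(2016), 1857--1866.

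\bibitem{kapovich} M. Kapovich, ``Representations of polygons of finite groups,'' {\em Geom. Top.} {\bf 9}(2005), 1915--1951.

\bibitem{karlsson} A. Karlsson, ``Free subgroups of groups with nontrivial Floyd boundary,'' {\em Comm. Algebra} {\bf 31}(2003), 5361--5376.

\bibitem{levcovitz} I. Levcovitz, ``Thick groups have trivial Floyd boundary,'' arXiv:1811.12694.

\bibitem{mcmullen} C. McMullen, ``Local connectivity, Kleinian groups and geodesics on the blowup of the torus,'' {\em Invent. Math.} {\bf 146}(2001), 35--91.

\bibitem{mj-surface} M. Mj, ``Cannon--Thurston maps for surface groups,'' {\em Annals of Math.} {\bf 179}(2014), 1--80.

\bibitem{mj-kleinian} M. Mj, ``Cannon--Thurston maps for Kleinian groups,'' {\em Forum Math. Pi} {\bf 5}(2017), e1.

\bibitem{mosher} L. Mosher, ``Hyperbolic extensions of groups,'' {\em J. Pure Appl. Algebra} {\bf 110}(1996), 305--314.

\bibitem{OOS} A. Olshanskii, D. Osin and M. Sapir, ``Lacunary hyperbolic groups,'' {\em Geom. Top.} {\bf 13}(2009), 2051--2140.

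\bibitem{rips} E. Rips, ``Subgroups of small cancellation groups,'' {\em Bull. L.M.S.} {\bf 14}(1982), 45--47.

\bibitem{tits} J. Tits, ``Le probl\`eme des mots dans les groupes de Coxeter,'' in {\em Symposia Mathematica, Vol. 1}, Academic Press, 1969, 175--185.

\bibitem{tukia} P. Tukia, ``A remark on a paper by Floyd,'' in {\em Holomorphic Functions and Moduli II}, Springer-Verlag, 1988, 165--172.

\bibitem{wilkie-vdd} A. Wilkie and L. van den Dries, ``An effective bound for groups of linear growth,'' {\em Arch. Math.} {\bf 42}(1984), 391--396.

\bibitem{wise} D. Wise, ``Incoherent negatively curved groups,'' {\em Proc. A.M.S.} {\bf 126}(1998), 957--964.

\bibitem{yang} W. Yang, ``Growth tightness for groups with contracting elements,'' {\em Math. Proc. Cambridge Philos. Soc.} {\bf 157}(2014), 297--319.

\end{scriptsize}
\end{thebibliography}
\end{document}
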